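\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}

\vspace*{2.0cm}
{\large\bf The Dark Matter Mass in High-Scale SUSY Breaking Models \\
without a Model of Reheating}

\vspace{2.5cm}
\begin{abstract}
In high-scale supersymmetry (SUSY) breaking models, gravitino decay is known to limit the dark matter mass to about 1\,TeV. This limit rests on a reheating temperature of about $2\times10^9$\,GeV and on a specified thermal history. In this article, we derive limits which hold for any number of pressureless components, decaying at arbitrary time-dependent rates, and for any amount of late entropy production. We obtain a sum rule for the thermal gravitino yield. It fixes the yield, within a factor of three, in terms of a quantity determined by inflation alone, and this factor is optimal to about 10\%. The dark matter mass is thereby bounded directly by the number of e-folds. We then show that thermal leptogenesis with hierarchical right-handed neutrinos bounds the mass in all of these histories, whatever the scale of inflation and the right-handed neutrino mass. The bound is below 1\,TeV if the washout mass of every lepton flavor exceeds 0.024\,eV, and it is 0.45\,TeV for 0.05\,eV. With no condition on the washout it is about 10\,TeV.
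\end{abstract}

\end{center}
\end{titlepage}
\setcounter{footnote}{0}

\subsection*{Introduction}

A Higgs boson at 125\,GeV, with no sign of superparticles at the LHC, is well explained if the scalars of the minimal supersymmetric standard model (MSSM) and the gravitino have masses of 10--1000\,TeV. In pure gravity mediation and minimal split SUSY~\cite{PGM, split}, the gauginos are lighter by a loop factor, and the lightest SUSY particle (LSP) is the wino or the bino. Each gravitino produced after inflation eventually leaves an LSP. A lower bound on the gravitino yield is therefore an upper bound on the dark matter mass $m_{\rm DM}$.\\

\noindent
Harigaya, Ibe, Ichikawa, Kaneta and Matsumoto~\cite{HIIKM} used this to connect $m_{\rm DM}$ with the cosmic microwave background (CMB). Motivated by BICEP2, they took quadratic chaotic inflation and a dimension-five inflaton decay with an ${\cal O}(1)$ coefficient. They found a reheating temperature $T_R\simeq2\times10^9$\,GeV and $m_{\rm DM}\lesssim1$\,TeV. The BICEP2 signal has since been attributed to dust~\cite{BKP}, and the present limit on the tensor-to-scalar ratio, $r<0.034$~\cite{Balkenhol}, excludes the quadratic model. The argument which survives is that thermal leptogenesis~\cite{FY} needs $T_R\gtrsim2\times10^9$\,GeV~\cite{BDP, GNRRS}. This again gives about 1\,TeV~\cite{PGM, Harigaya}. Bounds depending on the neutrino parameters are known for reheating by a $B-L$ phase transition~\cite{BDS}.\\

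\noindent
Each of these bounds presupposes a thermal history, which has not been observed. Other histories have been treated one family at a time. The gravitino yield is known accurately for a constant inflaton width~\cite{Ellis}, freeze-in has been studied for widths following power laws~\cite{powerlaw}, and an additional decaying fluid was recently examined numerically~\cite{GS}. It is also known that a late dilution by a factor $\Delta$ replaces $T_R$ by $T_R/\Delta$ in the yield~\cite{Lyth}, and that it shifts the number of e-folds~\cite{DW, flipped}. The observation closest to ours is that of Hasenkamp and Kersten~\cite{HK}: $\Delta$ cancels between baryons and gravitinos when the entropy is released after both have been produced. These arguments give no general bound when energy is injected, in an unknown way, during the production.\\

\noindent
In this article, we minimize the gravitino yield over all histories of decaying pressureless matter. The new results are the sum rule~(\ref{eq: sum rule}), the inequalities~(\ref{eq: I})--(\ref{eq: III}), and the mass bounds which follow from them, equations~(\ref{eq: mass Theta}), (\ref{eq: ceiling}) and~(\ref{eq: strong}). None of them involves $T_R$ or an inflaton coupling. The estimate of reference~\cite{HIIKM} is recovered from the sum rule as a special case. All derivations are analytic.\\

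\noindent
The next section defines the class of histories and proves the inequalities. In the section after it, we apply them to the CMB and to leptogenesis, and discuss gaugino searches. We end with a summary and the limitations of the results.

\subsection*{Gravitino production in a general reheating history}

Let $t_i$ be a time at which inflation has ended and the inflaton oscillates as matter. We call the period from $t_i$ until the total energy density falls to
\begin{eqnarray}
\rho_c=\frac{\pi^2g_*}{30}T_c^4, \qquad T_c=10^7\,{\rm GeV}, \qquad g_*=228.75,
\end{eqnarray}
the hot era. The scale $T_c$ is chosen to lie well above the superparticle masses. We make three assumptions.
\begin{itemize}
\item[{\bf (A)}] In the hot era, the flat universe consists of a thermal MSSM plasma, with temperature $T$ and energy density $\rho_r$, and of pressureless matter, with energy density $\rho_m$. Energy flows only from the matter to the plasma. Thus $\rho_ma^3$ is an \emph{arbitrary} non-increasing function of the scale factor $a$.
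\item[{\bf (B)}] After the hot era, the pressure never exceeds that of an equilibrium plasma with the same total energy density. The universe is radiation dominated by the time of nucleosynthesis.
\item[{\bf (C)}] Each gravitino leaves an LSP which survives until today.\footnote{This is also assumed in reference~\cite{HIIKM}. It requires $R$-parity and negligible LSP annihilation after the gravitino decay. The latter can fail for a very heavy gravitino, or for a wino close to a Sommerfeld resonance.}
\end{itemize}
Assumption (A) covers the inflaton together with any number of moduli or heavy particles, with widths depending on time or temperature in any way. Assumption (B) allows late matter domination and thermal inflation.\\

\noindent
The gravitino density obeys $\dot n_{3/2}+3Hn_{3/2}=\hat\gamma\,T^6/M_{\rm PL}^2$, with $M_{\rm PL}=2.435\times10^{18}$\,GeV. At strict leading order, the helicity $\pm3/2$ states alone give~\cite{PS, AutoTherm}
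\begin{eqnarray}
\hat\gamma=\frac{3\zeta(3)}{16\pi^3}\sum_{j=1}^3c_jg_j^2\ln\frac{k_j}{g_j}+0.019\,h_t^2,
\end{eqnarray}
where $c_j=(11,27,72)$ and $k_j=(1.266,1.312,1.271)$. This is nearly constant. The ranges $g_1=0.37$--$0.56$, $g_2=0.60$--$0.72$, $g_3=0.65$--$0.90$ and $h_t=0.5$--$0.9$, appropriate to the hot era, give $\hat\gamma\simeq0.22$--$0.25$. We use $\hat\gamma=0.22$ for $T\geq T_c$, and discard all production at lower temperatures and all non-thermal production. Resummation schemes differ by a factor of 1.5--3, with the strict result on the low side~\cite{AutoTherm}. All our mass bounds scale as $1/\hat\gamma$.\\

\noindent
Let $S_0$ be the comoving entropy after all entropy production has ended. With $\rho=\rho_r+\rho_m$ and $N=\ln a$, we define
\begin{eqnarray}
E=\frac{4\rho a^3}{3S_0}, \qquad E_r=\frac{4\rho_ra^3}{3S_0}, \qquad \omega=\frac{E_r}{E}, \qquad \Theta=E(t_i).
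\end{eqnarray}
For pure radiation with no later dilution, $E$ is just the temperature. Energy conservation reads
\begin{eqnarray}
dE/dN=-E_r,
\label{eq: first law}
\end{eqnarray}
in which no decay rate appears.\\

\noindent
We need two facts about the hot era. First, the value $E_c$ of $E$ at its end satisfies
\begin{eqnarray}
E_c\leq T_c.
\label{eq: Ec}
\end{eqnarray}
To see this, let $s_{\rm eq}$, $p_{\rm eq}$ and $T_{\rm eq}$ describe an equilibrium plasma of energy density $\rho$. From $ds_{\rm eq}=d\rho/T_{\rm eq}$ and $T_{\rm eq}s_{\rm eq}=\rho+p_{\rm eq}$, we have $d(s_{\rm eq}a^3)/dN=3a^3(p_{\rm eq}-p)/T_{\rm eq}$, which is non-negative by (B). Hence $S_0\geq4\rho_ca_c^3/(3T_c)$, which is equation~(\ref{eq: Ec}).

Second, the hot era has a limited duration. The density $\rho_i$ at $t_i$ is below the inflationary density $\rho_*=(3\pi^2/2)A_s\,r\,M_{\rm PL}^4$. With $A_s=2.1\times10^{-9}$ and $r<0.034$, it is below that of a plasma at $4.8\times10^{15}$\,GeV. Since $\rho a^3$ does not increase, the number of e-folds in the hot era is
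\begin{eqnarray}
L\leq\frac13\ln\frac{\rho_i}{\rho_c}<27.
\label{eq: L}
\end{eqnarray}

\noindent
Let us now compute the yield $Y_{3/2}=n_{3/2}a^3/S_0$. The Hubble rate is $H=(\pi^2g_*/90)^{1/2}T^2/(M_{\rm PL}\sqrt\omega)$, and the entropy density $s$ of the plasma satisfies $sa^3/S_0=E_r/T$. For $T\geq T_c$, the Boltzmann equation becomes $dY_{3/2}/dN=y\sqrt\omega\,E_r$. By equation~(\ref{eq: first law}), this is the sum rule
\begin{eqnarray}
dY_{3/2}=-y\sqrt\omega\,dE, \qquad
y=\frac{45}{2\pi^2g_*}\left(\frac{90}{\pi^2g_*}\right)^{1/2}\frac{\hat\gamma}{M_{\rm PL}}
\simeq\frac{1.8\times10^{-22}}{\rm GeV}.
\label{eq: sum rule}
\end{eqnarray}
The gravitino number thus measures the work done by the plasma in the expansion, weighted by $\sqrt\omega$. We define the effective temperature
\begin{eqnarray}
T_{\rm eff}=E_c+\int_{\rm hot\ era}\sqrt\omega\,E_r\,dN .
\end{eqnarray}
The plasma may be colder than $T_c$ during part of the hot era. At such times $\rho_r<\rho_c$ and $\rho\geq\rho_c(a_c/a)^3$, so that $\sqrt\omega\,E_r\leq E_c(a/a_c)^{9/2}$. These times contribute at most $2E_c/9$ to the integral. It follows that $Y_{3/2}\geq y\,(T_{\rm eff}-11T_c/9)$. The observed density $\Omega h^2=0.120$ requires $m_{\rm DM}Y_{3/2}\leq4.37\times10^{-10}$\,GeV, and hence
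\begin{eqnarray}
m_{\rm DM}\leq2.43\,{\rm TeV}\times\frac{10^9\,{\rm GeV}}{T_{\rm eff}-1.2\times10^7\,{\rm GeV}},
\label{eq: master}
\end{eqnarray}
whenever the denominator is positive.\\

\noindent
One might hope to suppress $T_{\rm eff}$ by keeping $\omega$ small. This is not possible beyond a modest factor. Every history satisfying (A) and~(\ref{eq: L}) obeys
\begin{eqnarray}
\Theta/3\;\leq\;T_{\rm eff}&\leq&\Theta, \label{eq: I}\\
T_{\rm eff}&\geq&0.818\,E_r(t), \label{eq: II}\\
T_{\rm eff}&\geq&0.6068\,\sqrt{E(t)E_r(t)}, \label{eq: III}
\end{eqnarray}
where $t$ is any time in the hot era. The reason is that a small $\omega$ also makes $E$ decrease slowly, and only 27 e-folds are available. We now prove these inequalities.\\

\noindent
The upper bound in~(\ref{eq: I}) follows from $\omega\leq1$ and equation~(\ref{eq: first law}). For the lower bound, let $u(N)\geq0$ be any function which decreases from $u_0$ to $u_1$ within $L\leq27$ e-folds. Put $J=\int(-u')^{3/2}u^{-1/2}dN$, where the prime denotes $d/dN$. H\"older's inequality, applied first to the integral and then to the sum of two terms, gives
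\begin{eqnarray}
u_0^{2/3}=u_1^{2/3}+\frac23\int\frac{-u'}{u^{1/3}}\,dN
\leq u_1^{2/3}+\frac23L^{1/3}J^{2/3}
\leq\left(1+\frac{8L}{27}\right)^{1/3}(u_1+J)^{2/3}.
\end{eqnarray}
Therefore
\begin{eqnarray}
u_1+J\geq u_0/3.
\label{eq: Holder}
\end{eqnarray}
For $u=E$, the left-hand side is $T_{\rm eff}$. This proves~(\ref{eq: I}).\\

\noindent
For the other two inequalities, fix a time $N_1$ at which $E_r=R$ and $E=(1+x)R$. For $N\geq N_1$, split $E=q+u$, where $q=Re^{-(N-N_1)}$ is the radiation already present at $N_1$. By (A), $aE_r$ does not decrease, so $E_r\geq q$. Equation~(\ref{eq: first law}) gives $-u'=E_r-q$, and hence $0\leq-u'\leq u\leq xR$. Consequently,
\begin{eqnarray}
\omega=\frac{q-u'}{q+u}\;\geq\;\max\left(\frac{q}{q+xR},\ \frac{-u'}{u}\right).
\end{eqnarray}
In $\sqrt\omega\,E_r=\sqrt\omega\,q+\sqrt\omega\,(-u')$, we use the first estimate for the first term and the second estimate for the second. We also write $E_c=q_c+u_c$. The integral of the first term, plus $q_c$, is at least $\int_0^R[q/(q+xR)]^{1/2}dq$. The integral of the second, plus $u_c$, is at least $xR/3$ by~(\ref{eq: Holder}). Thus
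\begin{eqnarray}
\frac{T_{\rm eff}}{R}\geq F(x)+\frac x3, \qquad
F(x)=\int_0^1\sqrt{\frac{v}{v+x}}\,dv=\sqrt{1+x}-x\,{\rm arsinh}\frac1{\sqrt x}.
\end{eqnarray}
The integrand is convex in $x$, so $F$ lies above its tangent at $x=\lambda^{-2}-1$ for any $0<\lambda<1$. This gives
\begin{eqnarray}
F(x)+\frac x3\geq\lambda+bx, \qquad b=\frac13+\lambda-{\rm artanh}\,\lambda .
\end{eqnarray}
For $\lambda=0.818$ we have ${\rm artanh}\,\lambda=1.1507$ and $b>0$, which proves~(\ref{eq: II}). For $\lambda=2/3$ we have $b=1-\frac12\ln5=0.19528$, and
\begin{eqnarray}
\lambda+bx=(\lambda-b)+b(1+x)\geq2\sqrt{b(\lambda-b)(1+x)}\geq0.6068\sqrt{1+x},
\end{eqnarray}
which proves~(\ref{eq: III}).\\

\noindent
The interval~(\ref{eq: I}) cannot be narrowed appreciably. Instantaneous reheating attains its upper end. For the lower end, set $N=0$ at $t_i$ and take $E=\Theta(1-N/24)^{3/2}$, so that $\omega=3/(48-2N)$. At $N=22.5$ the matter is exhausted, and we let radiation domination follow, starting at $T=\Theta/64$. This history satisfies (A), (B) and the limit on $\rho_i$, for example at $\Theta=3\times10^9$\,GeV. The integrand $\sqrt\omega\,E_r$ equals $\Theta/64$ throughout the first stage. Hence $T_{\rm eff}=23.5\,\Theta/64=0.367\,\Theta$.

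A single field with a constant width $\Gamma_\phi$ lies between the two ends. The entropy computed in reference~\cite{ST} corresponds to $\Theta\simeq0.42\sqrt{\Gamma_\phi M_{\rm PL}}$. The yield in equation~(46) of reference~\cite{Ellis} corresponds to $T_{\rm eff}\simeq0.33\sqrt{\Gamma_\phi M_{\rm PL}}\simeq0.8\,\Theta$. The benchmark of reference~\cite{HIIKM} is $T_R=0.26\sqrt{\Gamma_\phi M_{\rm PL}}=2.1\times10^9$\,GeV. For it, equation~(\ref{eq: master}) gives $0.9$\,TeV, in agreement with that work.

\subsection*{Upper bounds on the gaugino dark matter mass}

We obtain lower bounds on $T_{\rm eff}$ from three inputs: {\bf (I)} the number of e-folds of inflation, {\bf (II)} thermal leptogenesis with any washout, and {\bf (III)} thermal leptogenesis with a given washout strength. The freeze-out abundance of the LSP is not used, since late entropy production can erase it.\\

\noindent
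We begin with {\bf (I)}. Equations~(\ref{eq: master}) and~(\ref{eq: I}) give
\begin{eqnarray}
m_{\rm DM}\leq7.3\,{\rm TeV}\times\frac{10^9\,{\rm GeV}}{\Theta-3.7\times10^7\,{\rm GeV}}.
\label{eq: mass Theta}
\end{eqnarray}
The quantity $\Theta$ is fixed by the usual matching of scales~\cite{LL}, with no knowledge of reheating. Let the pivot scale $k_*/a_0=0.05\,{\rm Mpc}^{-1}$ leave the horizon $N_*$ e-folds before $t_i$. Then $a_i=k_*e^{N_*}/H_*$, where $H_*=\pi M_{\rm PL}(A_sr/2)^{1/2}$. With the present entropy density $s_0=2891\,{\rm cm}^{-3}$,
\begin{eqnarray}
\Theta=\frac{4\rho_i}{3s_0}\left(\frac{k_*}{a_0H_*}\right)^3e^{3N_*}
\simeq3.9\times10^9\,{\rm GeV}\ \frac{\rho_i}{\rho_*}\left(\frac{0.01}{r}\right)^{1/2}e^{3(N_*-51)}.
\end{eqnarray}
For $\Theta\gg T_c$, the bound is therefore
\begin{eqnarray}
m_{\rm DM}\lesssim1.9\,{\rm TeV}\ \frac{\rho_*}{\rho_i}\left(\frac{r}{0.01}\right)^{1/2}e^{-3(N_*-51)}.
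\label{eq: mass CMB}
\end{eqnarray}
Given $r<0.034$, the dark matter is lighter than 1\,TeV whenever $N_*>51.5+\frac13\ln(\rho_*/\rho_i)$.

For a given potential, $N_*$ is determined by the spectral index $n_s$. The present error on $n_s$ corresponds to several e-folds, so equation~(\ref{eq: mass CMB}) is at present most useful in the opposite direction. As an illustration, take the Starobinsky potential and treat the oscillation as pressureless from the end of inflation. Then $\rho_*/\rho_i\simeq4.2$~\cite{Ellis} and $r\simeq12/N_*^2$. An LSP above 100\,GeV requires $N_*\lesssim52.3$, or $n_s\simeq1-2/N_*\lesssim0.962$ at lowest order in slow roll. The CMB value is $0.9682\pm0.0032$~\cite{Balkenhol}. Similar limits are known for particular histories~\cite{DW, flipped}. We see that no choice of decay rates or dilution can lift this one.\\

\noindent
We turn to leptogenesis by the lightest of a set of hierarchical right-handed neutrinos, $N_1$, of mass $M_1$. Let $n_N$ be the density of $N_1$ and its scalar partners, and put $z=M_1/T$. We use the variable
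\begin{eqnarray}
X=\frac{M_1n_Na^3}{\kappa S_0}, \qquad \kappa=\frac{45}{\pi^4g_*}, \qquad X_{\rm eq}=E_r\,z^3K_2(z),
\end{eqnarray}
where $K_n$ is the modified Bessel function, and $X_{\rm eq}$ follows from the Maxwell--Boltzmann density $n_N^{\rm eq}=2T^3z^2K_2(z)/\pi^2$. Let $Y_\alpha$ be the comoving $B/3-L_\alpha$ asymmetry divided by $S_0$, where $\alpha$ runs over the one, two or three flavors which the plasma distinguishes. We adopt the standard flavor-diagonal Boltzmann equations~\cite{BDP, flavor},
\begin{eqnarray}
\dot X=-D\,(X-X_{\rm eq}), \qquad
\dot Y_\alpha=\frac{\kappa\,\epsilon_\alpha}{M_1}\dot X-W_\alpha Y_\alpha .
\label{eq: Boltzmann}
\end{eqnarray}
Initially $Y_\alpha=0$, and $X$ may take any value between zero and $X_{\rm eq}$.\footnote{As usual, we neglect the back-reaction of the thermal $N_1$ population, four degrees of freedom out of about 230, on the plasma. A long-lived non-relativistic population counts as matter in (A). The familiar requirement $M_1\gtrsim3\times10^8\sin^2\beta$\,GeV~\cite{DI} is only strengthened by dilution. Production and washout after the hot era are therefore suppressed by $e^{-M_1/T_c}$, and we drop terms of this order.}

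Up to phase conventions, the CP asymmetries are~\cite{flavor}
\begin{eqnarray}
\epsilon_\alpha=\frac{3M_1}{8\pi v_u^2}\,{\rm Im}\big[\hat h_\alpha(m_\nu^*\hat h)_\alpha\big],
\end{eqnarray}
summed over any flavors which are not distinguished. Here $\hat h$ is the unit vector along the Yukawa couplings of $N_1$, $m_\nu$ is the light neutrino mass matrix, and $v_u=174\sin\beta$\,GeV. The Cauchy--Schwarz inequality gives the Davidson--Ibarra type bound~\cite{DI} $\sum_\alpha|\epsilon_\alpha|\leq3M_1m_3/(8\pi v_u^2)$, where $m_3$ is the largest light neutrino mass. Neutrino parameters are understood at the scale $M_1$.\\

\noindent
Define $A_\alpha(t)=\int_t^\infty W_\alpha\,dt'$ and $P_\alpha=e^{-A_\alpha}$. Solving for $Y_\alpha$ and integrating by parts, with $X(\infty)=0$, we find
\begin{eqnarray}
|Y_\alpha(\infty)|=\frac{\kappa|\epsilon_\alpha|}{M_1}\langle X\rangle_\alpha, \qquad
\langle X\rangle_\alpha\equiv P_\alpha(t_i)X(t_i)+\int_{t_i}^\infty X\,dP_\alpha .
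\end{eqnarray}
Since $P_\alpha$ increases to one, $\langle\cdots\rangle_\alpha$ is a normalized average with positive weight. Direct integration gives
\begin{eqnarray}
\langle A_\alpha\rangle_\alpha=1-P_\alpha(t_i)\leq1.
\label{eq: mean A}
\end{eqnarray}
The observed baryon asymmetry, $(28/79)\sum_\alpha Y_\alpha=8.7\times10^{-11}$, then requires
\begin{eqnarray}
\max_\alpha\langle X\rangle_\alpha\geq6.17\times10^8\,{\rm GeV}\ \sin^2\beta\ \frac{0.05\,{\rm eV}}{m_3}.
\label{eq: need}
\end{eqnarray}
The mass $M_1$ has dropped out. It remains to bound $\langle X\rangle_\alpha$ in terms of $T_{\rm eff}$.\\

\noindent
In case {\bf (II)}, we use only $D\geq0$ and $W_\alpha\geq0$. Since $X$ relaxes towards $X_{\rm eq}$, it never exceeds the maximum of $X_{\rm eq}$. The function $z^3K_2(z)$ is at most $2.04$, with its peak at $z\simeq1.87$. Inequality~(\ref{eq: II}) then gives $\langle X\rangle_\alpha\leq2.5\,T_{\rm eff}$. For $m_3=0.05$\,eV, equations~(\ref{eq: need}) and~(\ref{eq: master}) yield
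\begin{eqnarray}
T_{\rm eff}\geq2.46\times10^8\,{\rm GeV}\,\sin^2\beta, \qquad
m_{\rm DM}\leq\frac{9.9\,{\rm TeV}}{\sin^2\beta-0.05}.
\label{eq: ceiling}
\end{eqnarray}
In this generality the coefficient 2.5 is nearly optimal. A radiation era which starts at $z=1.87$ with an equilibrium $N_1$ abundance and negligible washout has $\langle X\rangle_\alpha\simeq2.0\,T_{\rm eff}$.\\

\noindent
In case {\bf (III)}, we also use that the rates are at least those due to decays and inverse decays~\cite{BDP},
\begin{eqnarray}
D\geq D_0=\Gamma_1\frac{K_1(z)}{K_2(z)}, \qquad
W_\alpha\geq p_\alpha fD_0, \qquad f(z)=\frac14z^2K_2(z).
\label{eq: rates}
\end{eqnarray}
Additional scattering and washout terms in $D$ and $W_\alpha$ are allowed. Here $\Gamma_1=\tilde m_1M_1^2/(4\pi v_u^2)$ is the width of $N_1$, which defines $\tilde m_1$. The constant $p_\alpha\leq1$ is the branching fraction into flavor $\alpha$, and any reduction of the washout by spectator processes is to be included in it. We call $\tilde m_\alpha=p_\alpha\tilde m_1$ the washout mass. The Friedmann equation gives
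\begin{eqnarray}
\Gamma_1/H={\cal K}z^2\sqrt\omega, \qquad {\cal K}=\tilde m_1/m_*, \qquad m_*=7.8\times10^{-4}\sin^2\beta\ {\rm eV}.
\end{eqnarray}
Matter domination weakens the washout by the factor $\sqrt\omega$. This is why the standard efficiency cannot simply be reused.\\

\noindent
We first bound from below the washout which is still to come, $B(t)=\int_t^\infty fD_0\,dt'$. By (A), $aT$ does not decrease, so $\dot z\leq Hz$. Also, $H^2a^3$ does not increase. At a later time with values $\bar z$ and $\bar H$, we thus have $\bar H\leq H(z/\bar z)^{3/2}$. Every $\bar z>z$ is crossed upwards at least once, and crossing an interval $d\bar z$ takes at least the time $d\bar z/(\bar z\bar H)$. Hence, even if the temperature is not monotonic,
\begin{eqnarray}
B\geq{\cal K}\sqrt{\omega z}\;G(z), \qquad G(z)=\frac14\int_z^\infty\bar z^{5/2}K_1(\bar z)\,d\bar z .
\label{eq: B}
\end{eqnarray}
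Since $f(z)=\frac14\int_z^\infty\bar z^2K_1(\bar z)\,d\bar z$, the ratio $G/f$ is an average of $\sqrt{\bar z}$ over $\bar z>z$. It is at least $\sqrt z$, and it increases with $z$. Its value at $z=0$ is $\sqrt2\,\Gamma(5/4)\Gamma(9/4)>1.45$. Therefore
\begin{eqnarray}
G\geq\sqrt z\,f, \qquad G\geq1.45\,f.
\label{eq: G}
\end{eqnarray}

\noindent
Now put $C=6.6\,T_{\rm eff}/{\cal K}$ and $\xi=X/C$. The first estimate in~(\ref{eq: G}), together with inequality~(\ref{eq: III}), gives
\begin{eqnarray}
X_{\rm eq}=4E_rzf\leq\frac{4\sqrt{EE_r}}{\cal K}\,B\leq CB.
\label{eq: Xeq}
\end{eqnarray}
We also need to control how far $X$ lags behind $X_{\rm eq}$. The product $E_rz$ is proportional to the comoving entropy of the plasma and does not decrease. Since $z^2K_2\leq2$, it follows that $X\leq2E_rz$ at all times. By~(\ref{eq: I}), $E\leq\Theta\leq3T_{\rm eff}$, so $X\leq6T_{\rm eff}\,\omega z$, that is, ${\cal K}\omega z\geq1.1\,\xi$. The second estimate in~(\ref{eq: G}) then gives
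\begin{eqnarray}
B\geq1.45\,f\sqrt{1.1\,{\cal K}\xi}\geq\frac32f\sqrt{{\cal K}\xi}.
\label{eq: lag}
\end{eqnarray}

\noindent
We claim that at all times
\begin{eqnarray}
\sqrt\xi\leq\sqrt B+\delta, \qquad \delta=\frac1{3\sqrt{\cal K}}.
\label{eq: barrier}
\end{eqnarray}
This holds at $t_i$ by~(\ref{eq: Xeq}). Whenever $\sqrt\xi\geq\sqrt B+\delta$, we have $\xi-X_{\rm eq}/C\geq\xi-B\geq2\delta\sqrt B$. Equations~(\ref{eq: Boltzmann}), (\ref{eq: rates}) and~(\ref{eq: lag}) then give
\begin{eqnarray}
\frac{d\sqrt\xi}{dt}\;\leq\;-D_0\,\delta\sqrt{\frac B\xi}\;\leq\;-\frac{fD_0}{2\sqrt B}\;=\;\frac{d\sqrt B}{dt}.
\end{eqnarray}
The difference $\sqrt\xi-\sqrt B$ can therefore never grow past $\delta$, which proves the claim.

Finally, $B\leq A_\alpha/p_\alpha$ by~(\ref{eq: rates}). We average the square of~(\ref{eq: barrier}), using~(\ref{eq: mean A}) and $\langle\sqrt{A_\alpha}\rangle_\alpha\leq1$. The result is
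\begin{eqnarray}
\langle X\rangle_\alpha\leq C\left(p_\alpha^{-1/2}+\delta\right)^2
\leq6.6\,T_{\rm eff}\,\frac{m_*}{\tilde m_\alpha}\left(1+\frac13\sqrt{\frac{m_*}{\tilde m_\alpha}}\right)^2.
\end{eqnarray}
Let $\tilde m$ be the smallest washout mass among the flavors with $\epsilon_\alpha\neq0$. Comparison with~(\ref{eq: need}) gives
\begin{eqnarray}
T_{\rm eff}\geq5.9\times10^9\,{\rm GeV}\ \frac{\tilde m}{m_3}\left(1+\frac13\sqrt{\frac{m_*}{\tilde m}}\right)^{-2}.
\label{eq: Teff strong}
\end{eqnarray}
Up to the small subtraction in equation~(\ref{eq: master}), this means
\begin{eqnarray}
m_{\rm DM}\lesssim0.41\,{\rm TeV}\ \frac{m_3}{\tilde m}\left(1+\frac13\sqrt{\frac{m_*}{\tilde m}}\right)^2.
\label{eq: strong}
\end{eqnarray}
No parameter of inflation or of the thermal history appears, and neither does $M_1$. Values including the subtraction are listed in Table~\ref{tab: bounds}. The bound is below 1\,TeV for $\tilde m\geq0.024$\,eV.\\

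\begin{table}[t]
\begin{center}
\begin{tabular}{l|ccccc}
$\tilde m$ (eV) & 0.01 & 0.025 & 0.035 & 0.05 & 0.1 \\
\hline
Lower bound on $T_{\rm eff}$ ($10^9$\,GeV) & 0.98 & 2.6 & 3.7 & 5.4 & 11 \\
Upper bound on $m_{\rm DM}$ (TeV) & 2.5 & 0.93 & 0.65 & 0.45 & 0.22 \\
\hline
\end{tabular}
\end{center}
\caption{\sl\small Equations~(\ref{eq: Teff strong}) and~(\ref{eq: master}) evaluated for $m_3=0.05$\,eV, $\hat\gamma=0.22$ and $\sin\beta=1$. A smaller $\sin\beta$ makes the bounds slightly stronger.}
\label{tab: bounds}
\end{table}

\noindent
Let us close with the implications for gaugino searches. The ATLAS disappearing track search excludes a pure wino below 660\,GeV~\cite{ATLAS}. By Table~\ref{tab: bounds}, a wino LSP is then compatible with the leptogenesis considered here only if some flavor has a washout mass below 0.035\,eV. Independently of baryogenesis, equation~(\ref{eq: mass Theta}) requires $\Theta\lesssim1.1\times10^{10}$\,GeV. Neither conclusion can be avoided by adding moduli or by changing the inflaton decay law.

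If the LSP makes up only a fraction of the dark matter, all our mass bounds are multiplied by that fraction. Gamma-ray limits on the wino abundance~\cite{SX} thus strengthen them. For a bino LSP, late entropy production removes the need for the coannihilation studied in reference~\cite{HIIKM}, and with it the mass limit from freeze-out. The bounds derived here remain in force.

\subsection*{Conclusions}

We have freed the upper bound on the dark matter mass in high-scale SUSY breaking models from the choice of a reheating model. For all histories satisfying (A) and (B), the effective temperature which controls the gravitino yield lies between $\Theta/3$ and $\Theta$, and $\Theta$ is fixed by inflation. This gives the bound~(\ref{eq: mass CMB}) without BICEP2, a quadratic potential during inflation, or a prior on the inflaton coupling. Thermal leptogenesis gives the bound~(\ref{eq: strong}) in the same class of histories. It is 0.45\,TeV when the washout masses are at the atmospheric neutrino mass scale.

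The results have definite limits. For $\tilde m<0.024$\,eV our leptogenesis bound is weaker than about 1\,TeV, and it rises to about 10\,TeV for weak washout. The latter value is nearly unavoidable if an initial $N_1$ population is allowed. It can probably be lowered if $N_1$ is produced by its Yukawa couplings alone, but we have not shown this. For any one specified history, a direct solution gives a tighter number than our general bounds. We have not treated resonant or non-thermal leptogenesis, asymmetries from the heavier right-handed neutrinos, or off-diagonal flavor terms. Finally, assumption (A) excludes appreciable pressure from anything but the plasma. An example is an inflaton with a quartic minimum, for which leptogenesis can behave very differently~\cite{GHKO}.

\end{document}
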